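\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\p{{\mathfrak p}}
\def\G{{\rm G}}
\def\K{{\rm K}}
\def\LL{{\rm L}}
\def\N{{\rm N}}
\def\U{{\rm U}}
\def\Gal{{\rm Gal}}

\begin{document}

\title{Cutting towers without presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hajir, Maire and Ramakrishna settled a question of Ihara by showing that a tame pro-$p$ tower $\K_S/\K$ of large enough $p$-rank contains an infinite subtower with infinitely many completely split primes. We give a simpler proof of their theorem, under the same hypothesis. It is a dimension count on functions on the Galois group, in which the Frobenius elements act as difference operators. It uses no presentation of the group, no power series and no density theorem, and it does not quote any form of the Golod-Shafarevich theorem.
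\end{abstract}

\maketitle

\tableofcontents

Fix a prime $p$, a number field $\K$, and a finite set $S$ of primes of $\K$ not dividing $p$. We write $\K_S$ for the largest pro-$p$ extension of $\K$ in which only primes of $S$ ramify, and $\G_S$ for its Galois group over $\K$. Ihara \cite{Ihara} showed that very few primes can split completely in an infinite unramified Galois extension of $\K$, and asked whether there can be infinitely many. The main result of Hajir, Maire and Ramakrishna \cite[Theorem 2.8]{HMR} says that there can: as soon as the $p$-rank of $\G_S$ exceeds the classical bound $\alpha_{\K,S}$ recalled below, infinitely many primes split completely in some infinite Galois subextension of $\K_S/\K$. This is Theorem~\ref{theo:main} of the present note.

\smallskip

Their idea, which we keep, is to cut $\G_S$ by a sequence of Frobenius elements tending to~$1$. All the difficulty lies in proving that the quotient is infinite. In \cite{HMR} one presents $\G_S$ as a quotient of a free pro-$p$ group, lifts the Frobenii to new relations using Lazard's results \cite{Lazard} on the Zassenhaus filtration, and invokes Vinberg's refinement \cite{Vinberg} of the Golod-Shafarevich theorem for a presentation with infinitely many relations. That refinement is in turn proved by identifying the completed algebra of a free pro-$p$ group with an algebra of noncommutative power series and estimating the Hilbert series of its quotients (see \cite[\S\S 2.3, 3.1]{Ershov}).

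We replace this whole chain by the linear algebra of \S\ref{section:depth}. There are three simplifications:
\begin{enumerate}
\item[$(i)$] The Frobenii are never made into relations. An element $x$ acts on functions on $\G_S$ by $f(h)\mapsto f(xh)-f(h)$. This operator commutes with right translations, which is all that is needed to bound its rank. So nothing has to be lifted, and neither $\G_S$ nor its quotient has to be presented;
\item[$(ii)$] No series has to be tested for a root. An induction shows that one element of each depth $5,6,7,\dots$ costs in total at most a quarter of a relation, and the inequality $r<d^2/4$, with $r$ and $d$ integers, always leaves that quarter free;
\item[$(iii)$] The primes come from Euclid's argument instead of Chebotarev's theorem. (This small saving could also be made in \cite{HMR}.)
\end{enumerate}
Apart from the first properties of group cohomology and of number fields, we quote only Shafarevich's bound for $H^2(\G_S,\fq_p)$. It serves, exactly as in \cite{HMR}, to restate the hypothesis as $r<d^2/4$. In \S\ref{section:other}, which the main result does not depend on, we check that the same count also gives the cuts by powers of Frobenii and of tame inertia made in \cite{HMR}.

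\smallskip

Several ingredients are older. Imposing deeper and deeper relations goes back to Golod \cite{Golod} and, for pro-$p$ groups, to Wilson \cite{Wilson}. Our count is of Golod-Shafarevich type, and inequality~(\ref{eq:main}) has the same shape as Vinberg's. The filtration and the resolution of \S\ref{section:functions} are those of the cohomological proof of $r>d^2/4$ for finite $p$-groups in Neukirch-Schmidt-Wingberg \cite[Chapter III, \S 9]{NSW}; for the dual argument see Roquette \cite{Roquette}, Serre \cite{Serre} and Anick-Dicks \cite{AD}. Regev and Regev \cite{RR} replaced Hilbert series by an induction in the case of graded algebras. Our contribution is $(i)$, which lets the resolution of the uncut group control a quotient by infinitely many elements, together with the uniform criterion in $(ii)$.

The later work on Ihara's question that we know of does not simplify the proof of \cite{HMR}. Hamza and Maire \cite{HM} use mild presentations to obtain quotients of cohomological dimension~$2$, for specially chosen $S$. Alon et al.\ \cite[Proposition 2.3]{Alon} rerun the argument of \cite{HMR} with a congruence condition on the primes; the easier construction in their proof of the unit distance bound yields only finitely many split primes.

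\bigskip

{\bf Notations}:

\medskip

$-$ All dimensions are taken over $\fq_p$. For a pro-$p$ group $\G$, we put
$$d=d_p\G=\dim H^1(\G,\fq_p), \qquad r=\dim H^2(\G,\fq_p).$$

$-$ A {\it $\G$-module} is an $\fq_p$-vector space $M$ on which $\G$ acts linearly with open stabilizers, and a {\it $\G$-map} is an equivariant linear map. If $M\neq 0$, then the space $M^\G$ of fixed vectors is nonzero, because each vector lies in a finite submodule on which $\G$ acts through a finite $p$-group.

\medskip

$-$ A prime not dividing $p$ can ramify in a pro-$p$ extension only if its norm is $1$ modulo~$p$. As in \cite{HMR}, the set $S$ is understood to consist of such primes. It may be empty.

\medskip

$-$ The signature of $\K$ is $(r_1,r_2)$. We let $\theta_{\K,S}=1$ if $S=\emptyset$ and $\mu_p\subset\K$, and $\theta_{\K,S}=0$ otherwise. Then
$$\alpha_{\K,S}:=2+2\sqrt{r_1+r_2+\theta_{\K,S}}.$$

\section{Depth of elements and a dimension count}\label{section:depth}

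Throughout this section $\G$ is a pro-$p$ group for which $d$ and $r$ are finite.

\subsection{Functions on a pro-$p$ group}\label{section:functions}

Let $I$ be the ideal of the ordinary group ring $\fq_p[\G]$ spanned by the elements $g-1$. For a $\G$-module $M$, put
$$M_n:=\{m\in M,\ I^n m=0\} \ \text{ for } n\geq 1, \qquad M_n:=0 \ \text{ for } n\leq 0.$$
The $M_n$ increase with $n$, and $M_1=M^\G$.

\begin{lemm}\label{lemm:shift}
If a $\G$-map $\varphi:M\to M'$ vanishes on $M_k$, where $k\geq 1$, then $\varphi(M_n)\subset M'_{n-k}$ for all $n$.
\end{lemm}

\begin{proof}
This is clear for $n\leq k$. For $n>k$, one has $I^{n-k}\varphi(M_n)=\varphi(I^{n-k}M_n)\subset\varphi(M_k)=0$.
\end{proof}

Let $C$ be the $\G$-module of continuous functions $f:\G\to\fq_p$, with the action
$$(gf)(h)=f(hg).$$
Here $C_1=\fq_p$ is the line of constant functions. As $C$ is coinduced from the trivial subgroup, $H^i(\G,C)=0$ for $i\geq 1$.

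\begin{lemm}\label{lemm:resolution}
There is an exact sequence of $\G$-modules
$$0\longrightarrow \fq_p\longrightarrow C\stackrel{\delta}{\longrightarrow} C^d\stackrel{\rho}{\longrightarrow} C^r$$
in which $\ker\delta=C_1$ and $\rho$ vanishes on $(C_1)^d$.
\end{lemm}

\begin{proof}
First, a $\G$-module $M$ with $\dim M^\G=s<\infty$ embeds in $C^s$. Indeed, take linear forms $\ell_1,\dots,\ell_s$ on $M$ that restrict to a basis of the dual of $M^\G$. Sending $m$ to the $s$ functions $h\mapsto\ell_j(hm)$ defines a $\G$-map $M\to C^s$. Its kernel has no nonzero fixed vector, and so is zero.

Put $X=C/\fq_p$. The long exact cohomology sequence gives $X^\G\simeq H^1(\G,\fq_p)$ and $H^1(\G,X)\simeq H^2(\G,\fq_p)$. Thus $X$ embeds in $C^d$, and $X^\G=(C_1)^d$ by comparing dimensions. For $Y=C^d/X$, the long exact sequence now gives $Y^\G\simeq H^1(\G,X)$, so $Y$ embeds in $C^r$. Take for $\delta$ and $\rho$ the composites $C\to X\to C^d$ and $C^d\to Y\to C^r$.
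\end{proof}

\subsection{The depth of an element}

For $x\in\G$, define $\partial_x:C\to C$ by
$$(\partial_xf)(h)=f(xh)-f(h).$$
Left and right translations commute, so $\partial_x$ is a $\G$-map. It vanishes on the constants.

\begin{defi}
Let $k\geq 1$. We say that $x\in \G$ has {\it depth at least $k$} if $\partial_x$ vanishes on~$C_k$.
\end{defi}

This is the usual Zassenhaus depth seen by duality, but we will use nothing about it beyond the definition.

\begin{lemm}\label{lemm:open}
Each $C_k$ is finite, and there is an open normal subgroup $\U_k$ of $\G$ whose elements all have depth at least $k$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lemm:shift}, $\delta$ maps $C_{k}$ into $(C_{k-1})^d$, with kernel $\fq_p$. By induction $C_k$ is finite. Its finitely many elements factor through a common finite quotient $\G/\U_k$.
\end{proof}

\subsection{The count}

Let $(x_i)$ be a family of elements of $\G$, with $x_i$ of depth at least $k_i$, where each integer occurs only finitely often among the $k_i$. Let $\N$ be the closed normal subgroup generated by the $x_i$. Put
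$$A_n:=\{f\in C_n,\ \nu f=f \text{ for all } \nu\in\N\}, \qquad a_n:=\dim A_n.$$
Then $a_n=0$ for $n\leq 0$, and $a_1=1$. The elements of $A_n$ are functions on $\G/\N$, so $\G/\N$ is infinite if the $a_n$ are unbounded.

\begin{prop}\label{prop:count}
For all $n\geq 1$,
\begin{equation}\label{eq:main}
a_{n+1}\ \geq\ 1+d\,a_n-r\,a_{n-1}-\sum_i a_{n+1-k_i}.
\end{equation}
\end{prop}

\begin{proof}
Consider the spaces
$$V:=\{f\in C,\ \delta f\in (A_n)^d\}, \qquad W:=\{f\in V,\ \partial_{x_i}f=0 \text{ for all } i\}.$$
We bound their dimensions from below, and then show that $W\subset A_{n+1}$.

\smallskip

A $\G$-map sends $\N$-fixed vectors to $\N$-fixed vectors, so by Lemma~\ref{lemm:shift} the map $\rho$ sends $(A_n)^d$ into $(A_{n-1})^r$. Lemma~\ref{lemm:resolution} therefore gives an exact sequence $0\to\fq_p\to V\to (A_n)^d\to (A_{n-1})^r$, whence
$$\dim V\geq 1+d\,a_n-r\,a_{n-1}.$$

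Let $f\in V$. Then $\delta(I^nf)=0$, and $\delta(\nu f-f)=0$ for $\nu\in\N$. As $\ker\delta$ consists of the constants, we obtain:
\begin{equation}\label{eq:V}
f\in C_{n+1}, \quad\text{and}\quad \nu f-f \text{ is constant for every } \nu\in\N.
\end{equation}
By the first property and Lemma~\ref{lemm:shift}, $\partial_{x_i}f\in C_{n+1-k_i}$. By the second, $(\nu-1)\partial_{x_i}f=\partial_{x_i}(\nu f-f)=0$ for $\nu\in\N$. So $\partial_{x_i}$ sends $V$ into $A_{n+1-k_i}$, whence
$$\dim W\geq \dim V-\sum_i a_{n+1-k_i}.$$

Finally, let $f\in W$, and let $\nu=h^{-1}x_ih$ be a conjugate of some $x_i$. The function $\nu f-f$ is constant by (\ref{eq:V}), and its value at $h$ is
$$f(h\nu)-f(h)=f(x_ih)-f(h)=(\partial_{x_i}f)(h)=0.$$
Hence the stabilizer of $f$, a closed subgroup, contains all conjugates of the $x_i$, and therefore contains $\N$. Since $f\in C_{n+1}$, we get $f\in A_{n+1}$.
\end{proof}

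\begin{theo}\label{theo:cut}
Suppose that $d\geq 4$ and $r<d^2/4$. If $\sum_i 2^{-k_i}\leq 1/16$, then $\G/\N$ is infinite.
\end{theo}

\begin{proof}
It suffices to show that $a_{n+1}\geq\frac d2\,a_n$ for all $n$. This is trivial for $n\leq 0$. Let $n\geq 1$, and assume it for all smaller indices. Up to $a_n$ the sequence then at least doubles at each step. As every $k_i$ is at least $4$, it follows that
$$\sum_i a_{n+1-k_i}\leq \sum_i 2^{2-k_i}a_{n-1}\leq\frac14\,a_{n-1}.$$
Since $4r$ and $d^2$ are integers, $r+\frac14\leq \frac{d^2}4$. Using (\ref{eq:main}) and then $\frac d2\,a_{n-1}\leq a_n$, we conclude that
\[
a_{n+1}\ \geq\ d\,a_n-\frac{d^2}4\,a_{n-1}\ \geq\ d\,a_n-\frac d2\,a_n\ =\ \frac d2\,a_n. \qedhere
\]
\end{proof}

\section{Completely split primes in $\K_S/\K$: Ihara's question}

\subsection{Two arithmetic facts}

The first is the bound of Shafarevich \cite{Shafarevich}; see \cite[Theorems 11.5 and 11.8]{Koch}.

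\begin{theo}[Shafarevich]\label{theo:Shafarevich}
For $\G=\G_S$, with $S$ prime to $p$, the numbers $d$ and $r$ are finite and
$$r\leq d-1+r_1+r_2+\theta_{\K,S}.$$
\end{theo}

The second is classical. We recall its proof, which is Schur's version \cite{Schur} of Euclid's argument.

\begin{lemm}\label{lemm:Schur}
Infinitely many primes of $\K$ split completely in any given finite extension $\LL/\K$.
\end{lemm}

\begin{proof}
After enlarging $\LL$, we may suppose that $\LL/\Q$ is Galois, generated by a nonzero algebraic integer with minimal polynomial $P\in\Z[T]$. Put $c=P(0)\neq 0$. For large $m$, the integer $P(c\cdot m!)/c$ is congruent to $1$ modulo $m!$ and has absolute value greater than $1$, so it has a prime factor $q>m$. For large $m$, the prime $q$ does not divide the discriminant of $P$. Then $P$ has a simple root modulo $q$, and so a root in $\Q_q$. As $\LL/\Q$ is Galois, $q$ splits completely in $\LL$, and so do the primes of $\K$ above $q$.
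\end{proof}

\subsection{Main result}

\begin{theo}[Hajir-Maire-Ramakrishna]\label{theo:main}
If $S$ is prime to $p$ and $d_p\G_S>\alpha_{\K,S}$, then $\K_S$ contains an infinite pro-$p$ extension $\tilde\K$ of $\K$ in which infinitely many primes of $\K$ split completely.
\end{theo}

\begin{proof}
The hypothesis gives $d>4$ and $(d-2)^2>4(r_1+r_2+\theta_{\K,S})$, so $r<d^2/4$ by Theorem~\ref{theo:Shafarevich}. Let $\LL_k$ be the number field fixed by the subgroup $\U_k\subset\G_S$ of Lemma~\ref{lemm:open}. By Lemma~\ref{lemm:Schur} we can choose distinct primes $\p_5,\p_6,\dots$ outside $S$ such that $\p_k$ splits completely in $\LL_k/\K$. A Frobenius element $x_k\in\G_S$ at $\p_k$ then lies in $\U_k$, and so has depth at least $k$.

Let $\tilde\K$ be the field fixed by the closed normal subgroup generated by the $x_k$. Every $\p_k$ is unramified in $\tilde\K/\K$ with trivial Frobenius, that is, splits completely. As $\sum_{k\geq5}2^{-k}=1/16$, Theorem~\ref{theo:cut} shows that $\tilde\K/\K$ is infinite.
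\end{proof}

\begin{rema}
Ihara's question concerns the case $S=\emptyset$. For an example, take $p=2$ and $\K$ imaginary quadratic with six ramified primes: genus theory gives $d=5>2+2\sqrt2=\alpha_{\K,\emptyset}$.
\end{rema}

\section{Other tame cuts}\label{section:other}

\subsection{Towers with finite local degrees}

To cut by powers we need one more observation.

\begin{lemm}\label{lemm:power}
If $x$ has depth at least $k$, then $x^p$ has depth at least $pk$. In particular $x^{p^j}$ has depth at least $p^j$ for every $x$.
\end{lemm}

\begin{proof}
The operator $1+\partial_x$ is left translation by $x$, so $\partial_{x^p}=(1+\partial_x)^p-1=(\partial_x)^p$. Now apply Lemma~\ref{lemm:shift} $p$ times. For the last assertion, note that every element has depth at least $1$.
\end{proof}

\begin{theo}\label{theo:local}
In Theorem~\ref{theo:main}, one may also require every prime of $\K$ to have finite decomposition groups in $\tilde\K/\K$. In that case $\tilde\K$ is unramified over some number field.
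\end{theo}

\begin{proof}
For each prime of $\K$, fix a decomposition group in $\G_S$. By tameness its inertia subgroup is procyclic; choose a topological generator of it, and a lift of the Frobenius. List all the elements so chosen as $y_6,y_7,\dots$. Cut $\G_S$ by the elements $y_k^{p^k}$ and by the Frobenii $x_k$ of the proof of Theorem~\ref{theo:main}, for $k\geq 6$. Both $y_k^{p^k}$ and $x_k$ have depth at least $k$, and $2\sum_{k\geq6}2^{-k}=1/16$, so the quotient is infinite by Theorem~\ref{theo:cut}.

In the quotient, each decomposition group is an extension of one finite cyclic group by another. Up to conjugacy there are only finitely many nontrivial inertia groups, all finite, so some open normal subgroup meets each of them trivially. The field $\tilde\K$ is unramified over the fixed field of this subgroup.
\end{proof}

This recovers the arithmetic form of Wilson's theorem \cite[\S 2.1]{HMR} and the existence of an infinite unramified subtower \cite[\S 3.1]{HMR}.

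\subsection{Martinet's constants}

The two record towers of \cite[\S 3.3]{HMR}, of root discriminant less than $78.427$ (totally complex) and $857.567$ (totally real), have $p=2$ and $S=\{\p\}$. Let $\tau$ generate an inertia group at $\p$. We take the following data from the computations reported there.

In the totally complex case $d=7$ and $r\leq12$, and one cuts by $\tau^4$. In the totally real case $d=9$ and $r\leq 20$, the element $\tau$ lies in the Frattini subgroup of $\G_S$, and one cuts by $\tau^2$. For $f\in C_2$, the difference $f(hg)-f(h)$ does not depend on $h$, so $f-f(1)$ is a homomorphism. Hence the elements of the Frattini subgroup have depth at least~$2$. By Lemma~\ref{lemm:power}, in both cases one cuts by a single element of depth at least~$4$. Since $r<d^2/4$ and $2^{-4}=1/16$, Theorem~\ref{theo:cut} shows that both towers are infinite.

\begin{rema}
Theorem~\ref{theo:cut} sees $\G$ only through $d$ and $r$. Unlike Vinberg's criterion, it gains nothing when the relations of $\G$ itself are known to be deep. No such information enters Theorem~\ref{theo:main}.
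\end{rema}

\end{document}
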